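\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\supp}{supp}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\mm{\mathfrak{m}}
\def\pp{\mathfrak{n}}
\def\one{\mathbf{1}}

\begin{document}

\title{Generalizing \texttt{Apart} to Polynomial Denominators\\ with an Optimal Bound on the Pole Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng's \texttt{\$Apart} splits a product of linear denominators in $n$ variables into terms with independent denominators, without increasing the total pole order. For nonlinear denominators one uses the decomposition of Leinartas, whose elimination step can raise the pole order by an amount that grows with the degrees. We prove that an increase of $n-1$ always suffices, over any field and for any number of denominators of any degrees, and that $n-1$ is optimal for every $n$. At the same time the denominators of each term can be made analytically independent, which is strictly stronger than the conditions of Leinartas. The analytically independent sets are exactly those that cannot be split further at a bounded cost in pole order. Under the original conditions of Leinartas we also bound the degrees of the numerators, so that the decomposition follows from one linear system of explicit size.
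\end{abstract}

\maketitle

{\bf METHOD SUMMARY}
\begin{itemize}
\item[]{\em Keywords:} Multivariate partial fractions, Leinartas decomposition, pole order, Apart.
\item[]{\em Nature of physical problem:}
Partial fractions are used to prepare loop integrands for integration by parts (IBP) reduction and to shorten the rational coefficients of the master integrals. Linear denominators are treated in Refs.~\cite{Feng,LinApart3} and general ones in Refs.~\cite{Leinartas,Raichev,Boehm,HvM,AMO}. In the general case, making the denominators independent can produce high powers of them. We determine how much of this growth is unavoidable.
\item[]{\em Method of solution:}
We first construct a decomposition whose cost in pole order depends on the denominators but not on their exponents. Over a finite field we apply it to a high Frobenius power of the fraction and extract a root, which leaves only a rounding error. The result is then transferred to all fields.
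\item[]{\em Restrictions:} None on the field or on the nonconstant polynomial denominators.
\item[]{\em Running time:} No program accompanies this paper, and no timings are reported. The size of the linear system is bounded in Sec.~\ref{sec:alg}.
\end{itemize}

\newpage

{\bf LONG WRITE-UP}

\section{Introduction and Notation}

A partial fraction decomposition writes a fraction as a sum of fractions with fewer distinct denominators. In one variable the powers of the denominators never go up. In several variables some of them may rise, as in
\begin{equation}
\frac{1}{x\,y\,(x+y)}=\frac{1}{y\,(x+y)^2}+\frac{1}{x\,(x+y)^2}\;.
\end{equation}
The sum of the powers, which we call the \emph{order} of a term, is still $3$ in each term. Feng~\cite{Feng} proved that every product of integer powers of linear polynomials can be reduced to terms with linearly independent denominators. His recursion for the denominators never increases the order.

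For nonlinear denominators, Leinartas~\cite{Leinartas} proved that one can reach terms whose denominators have a common zero and are algebraically independent. Dependent denominators are removed by means of a polynomial that annihilates them, and this can be expensive. For instance, take $d\ge2$ and the irreducible forms over $\mathbb{Q}$
\begin{equation}\label{family}
q_1=x^d+2y^d,\qquad q_2=x^d-2y^d,\qquad q_3=x^d+2x^{d-1}y+2y^d .
\end{equation}
We show in Sec.~\ref{sec:alg} that splitting $1/(q_1q_2q_3)$ with the annihilator produces a term of order at least $2+2d/3$, although a decomposition of order $4$ exists for every $d$. Our aim is to prove that such a short range of orders is always available.

We now fix the notation. Let $K$ be a field and $R=K[x_1,\dots,x_n]$. Let $q_1,\dots,q_m\in R$ be nonconstant, of degree at most $d$. They need not be irreducible or coprime. We write $\NN=\{0,1,2,\dots\}$ and $\one=(1,\dots,1)$. For $c\in\ZZ^m$ put
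\begin{equation}
q^c=\prod_i q_i^{c_i},\qquad |c|=\sum_i c_i,\qquad \supp c=\{i:c_i\neq0\},
\end{equation}
and let $c=c^+-c^-$ be the splitting into positive and negative parts. For $a\in\NN^m$, a \emph{decomposition} of $q^{-a}$ is a finite identity
\begin{equation}\label{dec}
\frac{1}{q^{a}}=\sum_b\frac{p_b}{q^{b}},\qquad p_b\in R,\quad b\in\NN^m,\quad \supp b\subseteq\supp a .
\end{equation}
Thus no new denominators are allowed. A fraction $g/q^a$ is treated by multiplying Eq.~(\ref{dec}) by $g$.

Let $S\subseteq\{1,\dots,m\}$. We call $S$ \emph{admissible} if it satisfies the two conditions of Leinartas: the $q_i$ with $i\in S$ have a common zero in $\overline K^n$, and they are algebraically independent over $K$. An admissible set has at most $n$ elements.

We shall use a stronger condition. A \emph{relation} on $S$ is a polynomial in variables $T_i$, $i\in S$, homogeneous in these variables and with coefficients in $R$, that vanishes at $T=q$:
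\begin{equation}
F=\sum_{|\alpha|=\delta}f_\alpha T^\alpha,\qquad f_\alpha\in R,\qquad \sum_\alpha f_\alpha q^\alpha=0 .
\end{equation}
It is \emph{primitive} if the $f_\alpha$ generate the unit ideal of $R$. We call $S$ \emph{dependent} if it carries a primitive relation, and \emph{independent} otherwise. Subsets of independent sets are independent, and subsets of admissible sets are admissible. By Lemma~\ref{lem:ind} below, independence is analytic independence in the sense of Northcott and Rees~\cite{NR} at some point. It implies admissibility, and for linear denominators it is Feng's condition.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every nonzero $a\in\NN^m$ there is a decomposition of $q^{-a}$ in which every $\supp b$ is independent and
\begin{equation}\label{bound}
|b|\le |a|+|\supp b|-1 .
\end{equation}
In particular, every term has at most $n$ distinct denominators and order at most $|a|+n-1$.
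\end{theorem}

Neither the constant nor the class of denominator sets can be improved.

\begin{theorem}\label{thm:sharp}
{\rm(i)} For every field and every $n\ge2$ there are forms $q_1,\dots,q_{n+1}$ of degree $n$ with the following property. Every decomposition of $q^{-\one}$ in which each term omits a denominator has a term with $|b|\ge|\one|+n-1=2n$.

{\rm(ii)} Let $q_1,\dots,q_m$ be arbitrary, let $S\ne\emptyset$ be independent, and let $C\in\NN$. Then for some $a$ with $\supp a=S$ there is no decomposition of $q^{-a}$ in which all terms satisfy $\supp b\ne S$ and $|b|\le|a|+C$.
\end{theorem}

Together the two theorems give a dichotomy. If $S$ is dependent, every fraction with denominator set $S$ can be split at a cost of at most $|S|-2$ in order. If $S$ is independent, no bounded cost suffices.

If only the conditions of Leinartas are required, we can also weight the denominators and bound the numerators. For a vector $w$ of positive integers put $w(S)=\sum_{i\in S}w_i$.

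\begin{theorem}\label{thm:deg}
For every such $w$ and every nonzero $a\in\NN^m$ there is a decomposition of $q^{-a}$ in which every $\supp b$ is admissible and
\begin{equation}\label{wbound}
w\cdot b<w\cdot a+w(\supp b),\qquad
\deg p_b\le 2d^n\,(w\cdot a)+\sum_{i\in\supp b}\deg q_i .
\end{equation}
If the $q_i$ are homogeneous and $w_i=\deg q_i$, the $p_b$ can be taken homogeneous with $\deg p_b<\sum_{i\in\supp b}\deg q_i\le nd$.
\end{theorem}

For $w=\one$ the first inequality in Eq.~(\ref{wbound}) is Eq.~(\ref{bound}). We prove Theorems~\ref{thm:main} and~\ref{thm:deg} by first removing a single denominator, then inducting on the number of denominators, and finally lowering the resulting constant. Theorem~\ref{thm:sharp} is proved last.

\subsection{Independent sets}

\begin{lemma}\label{lem:ind}
{\rm(a)} $S$ is independent if and only if some maximal ideal $\mm$ of $R$ contains all coefficients of all relations on $S$.

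{\rm(b)} Independent sets are admissible.

{\rm(c)} If all $q_i$ have degree one, $S$ is independent if and only if the linear parts of the $q_i$, $i\in S$, are linearly independent. Otherwise $S$ carries a primitive relation of degree one.
\end{lemma}

\begin{proof}
Sets with at most one element carry only the zero relation and satisfy all three statements. Assume $|S|\ge2$.

(a) If $\mm$ exists, no relation is primitive. If it does not, the coefficients of finitely many relations $F_1,\dots,F_r$ generate $R$. Let $\delta$ be their largest degree and let $T_i,T_{i'}$ be two of the variables. Multiply $F_j$ by $T_i^{j(\delta+1)}T_{i'}^{v_j}$, choosing the $v_j$ to make all degrees equal. The products have no monomial in common, so their sum is a primitive relation.

(b) Take $\mm$ as in (a). The relations $q_jT_i-q_iT_j$ show that $q_i\in\mm$ for all $i\in S$, so there is a common zero. Suppose that $P(q)=0$ for a nonzero $P\in K[T_i:i\in S]$, and let $P_\delta$ be its nonzero homogeneous part of lowest degree $\delta$. In each monomial of higher degree, replace all but $\delta$ of the factors $T_i$ by $q_i$. This gives a relation congruent to $P_\delta$ modulo $\mm$, which contradicts the choice of $\mm$.

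(c) If the linear parts are independent, the $q_i$ are part of an affine coordinate system. In any relation of degree $\delta$, the part of degree $\delta$ in these coordinates reads $\sum_\alpha f_\alpha(0)q^\alpha=0$. Hence all $f_\alpha$ vanish at the origin, and $S$ is independent.

Otherwise $\sum_{i\in S}\gamma_iq_i=\gamma$ for constants $\gamma_i,\gamma$, with at least two $\gamma_i$ nonzero. If $\gamma=0$, the relation $\sum_i\gamma_iT_i$ is primitive. If $\gamma\ne0$, fix $j\in S$ and take $\gamma T_j-q_j\sum_i\gamma_iT_i$. Its coefficients include $\gamma-\gamma_jq_j$ and a nonzero constant multiple of $q_j$, so it is primitive.
\end{proof}

\subsection{Decomposition at a cost independent of the exponents}

We begin with the removal of one denominator.

\begin{lemma}\label{lem:one}
Suppose that $S=\supp a$ carries a primitive relation $F$ of degree $\delta$. Then $q^{-a}$ has a decomposition with $\supp b\subsetneq S$ and $|b|\le|a|+\delta-1$ in every term.
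\end{lemma}

\begin{proof}
Note that $\delta\ge1$. Let $B$ be the $R$-module generated by the fractions $q^{-b}$ allowed in the statement. Let $I$ be the finite set of $c\in\NN^m$ with $\supp c=S$ and $|c|=|a|$. We show that the finitely generated module
\begin{equation}
Q=\Big(B+\sum_{c\in I}R\,q^{-c}\Big)\Big/B
\end{equation}
is zero. By Nakayama's lemma it suffices to prove $Q=\mm Q$ for every maximal ideal $\mm$.

Let $\beta$ be the lexicographically largest exponent of $F$ with $f_\beta\notin\mm$. For $c\in I$, multiplying $F(q)=0$ by $q^{-c-\beta}$ gives
\begin{equation}\label{rec}
\sum_\alpha f_\alpha\,q^{-(c+\beta-\alpha)}=0 .
\end{equation}
Each $c'=c+\beta-\alpha$ is supported in $S$ and has $|c'|=|a|$. If $c'\notin I$, then $c'_i\le0$ for some $i\in S$. Since $c'_i\ge1-\alpha_i$ for all $i\in S$, we have $|c'^-|\le\delta-1$. Therefore $|c'^+|\le|a|+\delta-1$, and $q^{-c'}=q^{c'^-}q^{-c'^+}$ lies in $B$.

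Now read Eq.~(\ref{rec}) in $Q/\mm Q$. The terms with $c'\notin I$ vanish, and so do those with $\alpha>\beta$. The terms with $\alpha<\beta$ have $c'>c$ lexicographically. As $f_\beta$ is invertible modulo $\mm$, descending induction on $c\in I$ shows that every $q^{-c}$ vanishes in $Q/\mm Q$.
\end{proof}

Choose a primitive relation for each dependent set, and let $\delta\ge1$ bound their degrees. Each application of Lemma~\ref{lem:one} shrinks the support. By induction on the number of denominators, every $q^{-a}$ has a decomposition $\sum_cp_cq^{-c}$ with
\begin{equation}\label{crude}
\supp c\ \text{independent},\qquad |c|\le|a|+m(\delta-1).
\end{equation}
For linear denominators $\delta=1$ by Lemma~\ref{lem:ind}(c), and we recover the fact that the order need not increase. In general $\delta$ may be large. What matters below is that it does not depend on $a$.

The corresponding statement for Theorem~\ref{thm:deg} follows by keeping track of degrees in the two steps of Leinartas~\cite{Leinartas,Raichev}. We use the effective Nullstellensatz in the following form~\cite{Jelonek}. If polynomials $q_i\in R$ of degree at most $d$ have no common zero in $\overline K^n$, then $1=\sum_ih_iq_i$ with $\deg(h_iq_i)\le D$, where $D=2d^n$. The $h_i$ can be taken over $K$, because their coefficients solve a linear system over $K$.

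\begin{lemma}\label{lem:crude2}
For fixed $w$ there is a constant $C$ such that every $q^{-a}$ has a decomposition $\sum_cp_cq^{-c}$ with $\supp c$ admissible, $w\cdot c\le w\cdot a+C$ and $\deg p_c\le D\,(w\cdot a)+C$.
\end{lemma}

\begin{proof}
We induct on the size of $S=\supp a$, allowing $C$ to grow at each of the at most $m$ stages. If $S$ is admissible there is nothing to do. Two cases remain.
\begin{itemize}
\item Suppose the $q_i$, $i\in S$, have no common zero. Multiply each term repeatedly by $1=\sum_{i\in S}h_iq_i$, cancelling one denominator factor each time, until an exponent reaches zero. This gives terms $p\,q^{-a'}$ with $a'\le a$, smaller support, and
\begin{equation}
\deg p\le D(|a|-|a'|)\le D(w\cdot a-w\cdot a').
\end{equation}
The induction hypothesis for $a'$ then gives both bounds.

\item Suppose $P(q)=0$ for a nonzero $P=\sum_\alpha P_\alpha T^\alpha\in K[T_i:i\in S]$. Among the exponents of $P$ of least weight $w\cdot\alpha$, let $\beta$ be the lexicographically largest. Starting from $c=a$, apply
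\begin{equation}
q^{-c}=-\sum_{\alpha\ne\beta}\frac{P_\alpha}{P_\beta}\,q^{-(c+\beta-\alpha)}
\end{equation}
as long as $c_i\ge1$ for all $i\in S$. Each step either lowers $w\cdot c$, or preserves it and raises $c$ lexicographically. Only finitely many such $c$ have $w\cdot c\le w\cdot a$, so the process stops.

A final term is a constant times $q^{c'^-}q^{-c'^+}$, where $\supp c'^+\subsetneq S$, $w\cdot c'\le w\cdot a$ and $|c'^-|\le\deg P$. Hence $\deg q^{c'^-}$ and $w\cdot c'^+-w\cdot a$ are bounded above independently of $a$. Apply the induction hypothesis to $c'^+$. \qedhere
\end{itemize}
\end{proof}

\subsection{Lowering the constant over a finite field}

The next step uses the Frobenius map in the manner of the tight closure proof of the Brian\c{c}on--Skoda theorem by Hochster and Huneke~\cite{HH}.

\begin{lemma}\label{lem:frob}
Let $K$ be finite, and let $\mathcal G$ be a collection of index sets closed under taking subsets. Suppose there is an integer $C\ge1$ such that every $q^{-a}$ has a decomposition $\sum_cp_cq^{-c}$ with $\supp c\in\mathcal G$ and $w\cdot c\le w\cdot a+C$. Then for $a\ne0$ there is a decomposition $\sum_bp_bq^{-b}$ with
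\begin{equation}
\supp b\in\mathcal G,\qquad w\cdot b<w\cdot a+w(\supp b).
\end{equation}
If the given decompositions also satisfy $\deg p_c\le D(w\cdot a)+C$, we can arrange that $\deg p_b\le D(w\cdot a)+\sum_{i\in\supp b}\deg q_i$.
\end{lemma}

\begin{proof}
Put $h=(q_1\cdots q_m)^C$, and let $M$ be a power of $|K|$ with $M>C(1+md)$. Then $M>\deg h$, and $g^M=g(x_1^M,\dots,x_n^M)$ for all $g\in R$. Choose a monomial $x^u$ that occurs in $h$, with coefficient $\gamma\neq0$. Define a $K$-linear map $\Phi:R\to R$ by $\Phi(x^{Mv+u})=\gamma^{-1}x^v$ for $v\in\NN^n$, and by $\Phi=0$ on all other monomials. Since all exponents of $h$ are smaller than $M$, for $g,y\in R$ we have
\begin{equation}
\Phi(h)=1,\qquad \Phi(g^My)=g\,\Phi(y),\qquad \deg\Phi(y)\le\frac{\deg y}{M}.
\end{equation}
By the second property, the rule $\Phi(y/g^M)=\Phi(y)/g$ extends $\Phi$ consistently to all rational functions.

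Apply the hypothesis to $Ma$. This gives $q^{-Ma}=\sum_cp_cq^{-c}$ with $w\cdot c\le M\,w\cdot a+C$. For each $c$ define
\begin{equation}
\lambda_i=\frac{\max(c_i-C,0)}{M},\qquad b_i=\lceil\lambda_i\rceil,\qquad r_i=Mb_i-c_i+C .
\end{equation}
Then $0\le r_i<M$ if $b_i>0$, and $0\le r_i\le C$ if $b_i=0$. Moreover $h\,q^{-c}=q^r\,q^{-Mb}$. Writing $b(c)$ and $r(c)$ for these vectors, we obtain
\begin{equation}\label{root}
q^{-a}=\Phi\big(h\,q^{-Ma}\big)=\sum_c\frac{\Phi\big(p_c\,q^{r(c)}\big)}{q^{b(c)}} .
\end{equation}

We check the claims term by term. Since $\supp b\subseteq\supp c$, we have $\supp b\subseteq\supp a$ and $\supp b\in\mathcal G$. If $b=0$, the weight inequality holds because $a\ne0$. If $b\ne0$, then $c_j>C$ for some $j$, and therefore
\begin{equation}
M\,w\cdot\lambda\le w\cdot c-w_jC\le M\,w\cdot a .
\end{equation}
Rounding up gives $w\cdot b<w\cdot\lambda+w(\supp b)\le w\cdot a+w(\supp b)$.

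Under the additional hypothesis,
\begin{equation}
\deg\Phi(p_cq^r)\le D(w\cdot a)+\sum_{i\in\supp b}\deg q_i+\frac{C(1+md)}{M}.
\end{equation}
The last term is less than one and may be dropped, since all the others are integers. Collecting the terms of Eq.~(\ref{root}) with equal $b$ finishes the proof.
\end{proof}

Together with Eq.~(\ref{crude}) and $w=\one$, this proves Theorem~\ref{thm:main} over finite fields. Together with Lemma~\ref{lem:crude2}, it proves the first assertion of Theorem~\ref{thm:deg} over finite fields.

\subsection{Passage to an arbitrary field}

We use two standard facts about a domain $A$ that is finitely generated over $\ZZ$~\cite[Theorems 4.19 and 14.4]{Eisenbud}. First, its maximal ideals have finite residue fields and intersect in zero. Second, a finitely generated module over a finitely generated $A$-algebra becomes free over $A[1/t]$ for some nonzero $t\in A$. They yield the usual reduction argument, which we include for completeness.

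\begin{lemma}\label{lem:desc}
Let $A\subseteq K$ be a finitely generated subring, and let $\Lambda$ be a polynomial ring over $A$ in finitely many variables, possibly none. Let $u,g_1,\dots,g_s\in\Lambda^l$. If $u$ lies in the submodule generated by the $g_j$ modulo every maximal ideal $\pp$ of $A$, then it does so over $\Lambda\otimes_AK$.
\end{lemma}

\begin{proof}
Put $Q=\Lambda^l/\sum_j\Lambda g_j$, and let $Z\subseteq Q$ be generated by the class of $u$. Choose $t\ne0$ such that $Z[1/t]$ and $(Q/Z)[1/t]$ are free over $A[1/t]$, and choose a maximal ideal $\pp$ with $t\notin\pp$. Then $Z[1/t]$ is an $A[1/t]$-direct summand of $Q[1/t]$, so $Z/\pp Z\to Q/\pp Q$ is injective. Its image is zero by hypothesis. Hence the free module $Z[1/t]$ has rank zero, and a power of $t$ kills the class of $u$. Since $t$ is invertible in $K$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deg}]
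For each dependent set fix a primitive relation and an identity $\sum_\alpha g_\alpha f_\alpha=1$ for its coefficients. For each inadmissible set fix a Nullstellensatz identity or a nonzero annihilating polynomial. Let $A\subseteq K$ be generated by the nonzero scalar coefficients of the $q_i$ and of all these data, together with their inverses.

Modulo a maximal ideal $\pp$ of $A$, the $q_i$ keep their degrees and all the chosen identities remain valid. Dependent sets stay dependent and inadmissible sets stay inadmissible. Thus a set that is independent, or admissible, over the finite field $A/\pp$ has the same property over $K$.

Let $\mathcal B$ be the finite set of vectors $b$ permitted over $K$ by the theorem in question. Let $L$ bound all coordinates of $a$ and of the $b\in\mathcal B$. Theorem~\ref{thm:main} asserts the ideal membership
\begin{equation}\label{member}
q^{L\one-a}\in\big(q^{L\one-b}:b\in\mathcal B\big).
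\end{equation}
It holds modulo every $\pp$ by the finite field case. Lemma~\ref{lem:desc} with $\Lambda=A[x_1,\dots,x_n]$ gives it over $K$.

Theorem~\ref{thm:deg} asserts that $q^{L\one-a}$ is a $K$-linear combination of the finitely many polynomials $x^uq^{L\one-b}$ allowed by Eq.~(\ref{wbound}). This also holds modulo every $\pp$, and Lemma~\ref{lem:desc} applies to the coefficient vectors with $\Lambda=A$.

Finally, suppose the $q_i$ are homogeneous and $w_i=\deg q_i$. Taking the part of degree $-w\cdot a$ in Eq.~(\ref{dec}) replaces $p_b$ by its homogeneous part of degree $w\cdot b-w\cdot a<w(\supp b)$.
\end{proof}

\subsection{Optimality}

We first bound what can be achieved with numerators that are polynomials in the denominators.

\begin{lemma}\label{lem:newton}
Let $q_1,\dots,q_m$ be forms of the same degree. Suppose their algebraic relations over $K$ are the multiples of a form $P\in K[T_1,\dots,T_m]$ of degree $\delta$ in which every $T_i^\delta$ occurs. Suppose $q^{-\one}$ has a decomposition in which every term omits a denominator, $p_b\in K[q_1,\dots,q_m]$, and $|b|\le m+k$. Then
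\begin{equation}
k\ge\delta-1-\frac{\delta}{m}.
\end{equation}
\end{lemma}

\begin{proof}
Expand the $p_b$ in monomials in the $q_i$ and compare homogeneous parts. This gives $q^{-\one}=\sum_c\gamma_cq^c$ with $\gamma_c\in K$ and $|c|=-m$, where each $c$ satisfies $c\ge-b$ for some $b$. Each $c$ has a nonnegative coordinate, so $c\ne-\one$. Also $|c^+|=|c^-|-m\le k$, so $k\ge0$ and all $c_i\le k$.

The Laurent polynomial $H=T^{-\one}-\sum_c\gamma_cT^c$ is therefore nonzero, vanishes at $q$, and has all exponents at most $k$. It follows that $H=PG$, where $G$ is a nonzero homogeneous Laurent polynomial of degree $-m-\delta$. The highest exponent of $T_i$ is additive in products, and it equals $\delta$ for $P$. Hence all exponents in $G$ are at most $k-\delta$. Summing them over one monomial of $G$ gives $-m-\delta\le m(k-\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
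Take
\begin{equation}\label{sharpforms}
q_i=x_i^n\quad(1\le i\le n),\qquad q_{n+1}=x_1\cdots x_n-\sum_{i=1}^nx_i^n .
\end{equation}
The ring $A=K[q_1,\dots,q_{n+1}]$ is generated by $y_0=x_1\cdots x_n$ and the $y_i=x_i^n$. It is spanned by the monomials $x^u$ with $u_1\equiv\dots\equiv u_n\pmod n$. The map $\rho:R\to A$ that deletes all other monomials is $A$-linear and fixes $A$. Clear denominators in any decomposition and apply $\rho$. This replaces $p_b$ by $\rho(p_b)\in A$ and leaves $b$ unchanged, so we may assume that all $p_b$ lie in $A$.

The ring $A$ has dimension $n$. The polynomial $Y_0^n-Y_1\cdots Y_n$ vanishes at $y$ and is irreducible, being linear in $Y_1$ with coprime coefficients. It therefore generates all algebraic relations among the $y_i$. In terms of the $q_i$ it becomes
\begin{equation}
P=(T_1+\dots+T_{n+1})^n-T_1\cdots T_n ,
\end{equation}
in which every $T_i^n$ occurs. Lemma~\ref{lem:newton} with $m=n+1$ and $\delta=n$ gives $k\ge n-1-\frac{n}{n+1}$. As $k$ is an integer, $k\ge n-1$.
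\end{proof}

The reducibility of the forms $x_i^n$ is not responsible for this bound. The proof applies to any basis of the span of $y_0,\dots,y_n$ for which all pure powers occur in $P$, and this is a nonempty open condition. For $K=\mathbb{Q}$ and $n\ge3$, a general basis defines smooth, hence irreducible, hypersurfaces by Bertini's theorem. For $n=2$ one can use Eq.~(\ref{family}) with $d=2$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We may take $S=\{1,\dots,k\}$. For $k=1$ the claim says that $q_1^{-a_1}$ is not a polynomial, so assume $k\ge2$. Let $\mm$ be as in Lemma~\ref{lem:ind}(a), and put $t_i=q_i/q_1$ and $B=R[t_2,\dots,t_k]$.

Any polynomial over $R$ that vanishes at $(t_2,\dots,t_k)$ homogenizes to a relation on $S$, so its coefficients lie in $\mm$. Hence
\begin{equation}
B/\mm B=(R/\mm)[T_2,\dots,T_k].
\end{equation}
Thus $\mm B$ is prime, and the localization $O=B_{\mm B}$ is a Noetherian local domain. Every nonzero Laurent polynomial over $K$, evaluated at $t_2,\dots,t_k$, is a unit of $O$. By Krull's intersection theorem there is an $s$ with $q_1^C\notin\mm^sO$.

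Fix $N\ge k$, and consider the $\binom{N-1}{k-1}$ vectors $a$ with $\supp a=S$ and $|a|=N$. The elements
\begin{equation}\label{indep}
q_1^{N+C}q^{-a}=q_1^C\,t_2^{-a_2}\cdots t_k^{-a_k}
\end{equation}
are linearly independent over $K$ in $O/\mm^sO$, since a nontrivial combination of them is $q_1^C$ times a unit.

Suppose all these $q^{-a}$ had decompositions of the stated kind. In each term, multiply numerator and denominator by a power of one $q_i$ so that $|b|=N+C$, while still omitting some index of $S$. There are at most $k\binom{N+C+k-2}{k-2}$ such vectors $b$. The elements~(\ref{indep}) then lie in $\sum_bR\,t_2^{-b_2}\cdots t_k^{-b_k}$. Each summand has an image of dimension at most $\dim_KR/\mm^s<\infty$ in $O/\mm^sO$. Therefore
\begin{equation}
\binom{N-1}{k-1}\le k\binom{N+C+k-2}{k-2}\dim_KR/\mm^s .
\end{equation}
The left side has degree $k-1$ in $N$ and the right side has degree $k-2$. The inequality fails for large $N$.
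\end{proof}

\section{An Algorithm and Examples}\label{sec:alg}

The Frobenius map is needed only to prove existence. Once the possible denominators are known, the computation takes place over $K$ and consists of the following operations.

\begin{itemize}
\item \emph{Finding the independent sets.} For $|S|\le n$, compute by elimination the kernel of $R[T_i:i\in S]\to R[s]$, $T_i\mapsto sq_i$. Its homogeneous elements are the relations on $S$. By Lemma~\ref{lem:ind}(a), $S$ is dependent exactly when the coefficients of the generators of this kernel generate $R$.

\item \emph{Decomposing.} List the vectors $b$ allowed by Theorem~\ref{thm:main}. Equation~(\ref{bound}) gives $b_i\le|a|$, so there are at most $(m+1)^n|a|^n$ of them. Solve the single membership problem~(\ref{member}) with $L=|a|$.

\item \emph{Decomposing by linear algebra.} If admissible sets suffice, use Theorem~\ref{thm:deg} with $w=\one$, and take the coefficients of the $p_b$ as unknowns. Each $p_b$ has degree at most $2d^n|a|+nd$. After denominators are cleared, this is a solvable linear system with $(2m\,d^n|a|)^{O(n)}$ equations and unknowns. For fixed $n$ its size is polynomial in $m$, $d$ and $|a|$.

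\item \emph{Making the result unique.} Put $e(b)=|b|-|\supp b|$. Enumerate all $b$ with independent support so that $e(b)$ is nondecreasing. Order the fractions $x^uq^{-b}$ first by $b$ and then by a monomial order on $x^u$. This is a well-ordering. The fractions that are not $K$-linear combinations of smaller ones therefore form a basis of their span, which is $R[1/(q_1\cdots q_m)]$ by Theorem~\ref{thm:main}.

Expansion in this basis is unique and commutes with sums. It minimizes the largest $e(b)$ among all expansions with independent supports, so for $g/q^a$ with $a\neq0$ it has $e(b)\le|a|-1$. It is computed by reduction modulo a position-over-term Gr\"obner basis of the syzygies of the finitely many $q^{-b}$ in this range. As in Ref.~\cite{HvM}, the normal form may use any denominator from the fixed list $q_1,\dots,q_m$.
\end{itemize}

As a first example we return to Eq.~(\ref{family}). The three forms are irreducible over $\mathbb{Q}$ by Eisenstein's criterion, and they span the same space as $X=x^d$, $Y=y^d$ and $U=x^{d-1}y$. The algebraic relations among $X,Y,U$ are generated by the irreducible polynomial $U^d-X^{d-1}Y$. Up to a constant, in terms of the $q_i$ it is
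\begin{equation}
P=2(T_3-T_1)^d-(T_1+T_2)^{d-1}(T_1-T_2).
\end{equation}
The coefficients of $T_1^d$, $T_2^d$ and $T_3^d$ are $2(-1)^d-1$, $1$ and $2$. The annihilator step produces only numerators in $\mathbb{Q}[q_1,q_2,q_3]$. By Lemma~\ref{lem:newton}, however it is applied, splitting $1/(q_1q_2q_3)$ in this way gives a term of order at least $2+2d/3$.

Theorem~\ref{thm:main} guarantees order $4$. To exhibit it, put $v=q_3-q_1=2x^{d-1}y$ and $h=2x^{d-2}y^2$. Then $v^2=h(q_1+q_2)$, so $q_3^2=(q_1+2v+h)q_1+hq_2$. Dividing by $q_1q_2q_3^3$ gives
\begin{equation}
\frac{1}{q_1q_2q_3}=\frac{x^d+4x^{d-1}y+2x^{d-2}y^2+2y^d}{q_2\,q_3^3}+\frac{2x^{d-2}y^2}{q_1\,q_3^3}\;.
\end{equation}

The second example shows that independence is strictly stronger than admissibility. In the variables $t,u,m_1^2,m_2^2$, take the denominators $t$, $m_1^2$ and $G=tu-m_1^2m_2^2$. They vanish at the origin and are algebraically independent, so the conditions of Leinartas require no further splitting. However, $T_3-uT_1+m_2^2T_2$ is a primitive relation, and
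\begin{equation}
\frac{1}{t\,m_1^2\,G}=\frac{u}{m_1^2\,G^2}-\frac{m_2^2}{t\,G^2}\;.
\end{equation}

\section{Application to Loop Calculations}

Partial fractions enter a loop calculation at two stages. Before IBP reduction, the propagators are linear in the scalar products, and dependent ones can be removed by the methods of Feng~\cite{Feng} or Pak~\cite{Pak}. Recent work on linear denominators includes the residue algorithm of Fek\'esh\'azy and Kardos~\cite{LinApart3} and the study of hyperplane arrangements by de Korte and Yu~\cite{dKY}. Our theorems do not improve the pole order in the linear case, where it already does not increase.

After the reduction, the coefficients of the master integrals have nonlinear denominators such as Gram determinants. Algorithms for the decomposition of Leinartas were given by Raichev~\cite{Raichev} and Meyer~\cite{Meyer}. Boehm et al.~\cite{Boehm} added reductions of the numerators, which can simplify the output of the annihilator step. Gr\"obner basis normal forms were developed in Refs.~\cite{Abreu,HvM} and recently accelerated in Ref.~\cite{AMO}. Heller and von Manteuffel~\cite{HvM} point out that a lexicographic ordering enforces both conditions of Leinartas but may greatly increase the degrees, and their preferred ordering gives up algebraic independence for this reason. To our knowledge, none of these works gives a bound on the pole order that is independent of the denominators.

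The closest earlier bound that we know comes from commutative algebra. The Brian\c{c}on--Skoda theorem~\cite{BS,LS,HH} implies that any $n+1$ polynomials in $n$ variables satisfy~\cite{Hochster}
\begin{equation}\label{BSeq}
(q_1\cdots q_{n+1})^n\in(q_1^{n+1},\dots,q_{n+1}^{n+1}).
\end{equation}
Dividing by $(q_1\cdots q_{n+1})^{n+1}$ decomposes $q^{-\one}$ into terms of order $n(n+1)$. Applying this repeatedly to $m$ denominators can multiply an exponent by $(n+1)^{m-n}$. Theorem~\ref{thm:main} replaces $n(n+1)$ by the optimal total order $2n$, and it replaces the exponential factor by an additive $n-1$. The rounding of exponents in Lemma~\ref{lem:frob} is familiar from Skoda-type theorems and summation formulas for test ideals~\cite{HT,Takagi}. The forms~(\ref{sharpforms}) were suggested by the example $f=xy$, $g=x^2-y^2$, $h=x^2+y^2$, usually attributed to A.~K.~Singh, for which $fgh\notin(f^2,g^2,h^2)$.

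For the coefficients of an amplitude, the results can be used as follows.
\begin{enumerate}
\item Collect the denominator factors $q_i$ and their powers $a_i$.
\item Determine the independent, or admissible, sets once for the whole amplitude.
\item Write down the finite list of denominators $q^b$ allowed by Eq.~(\ref{bound}) or Eq.~(\ref{wbound}).
\item Solve for the numerators, and pass to the normal form if a unique result is wanted.
\end{enumerate}
The list in the third step is guaranteed to be complete. For example, with five independent kinematic invariants, no term needs more than five distinct denominators or an order above $|a|+4$, whatever polynomials occur. If the denominators are homogeneous, the weighted ansatz of Theorem~\ref{thm:deg} for $1/q^a$ needs only numerators of degree less than $5d$, independently of $a$.

\section{Summary}

We have extended the decomposition behind \texttt{\$Apart} from linear to arbitrary polynomial denominators while keeping control of the pole order. In $n$ variables the order needs to rise by at most $n-1$, and this constant is optimal for every $n$. The denominators in each term can be made analytically independent, and no such set can be split further at a bounded cost. For the conditions of Leinartas we have also obtained weighted bounds and explicit bounds on the numerators. We do not claim that the numerator bounds are optimal, and we have not proved them for the stronger independence condition of Theorem~\ref{thm:main}.

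\end{document}
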